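# 2-blocks with defect groups of even type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We single out the finite 2-groups of *even type*. We prove that every block with such a defect group $P$ is basically Morita equivalent to a block of a finite group which has $P$ as a Sylow 2-subgroup and whose components are of Lie type in characteristic 2 or sporadic. No assumption is made on the fusion system. The result covers every 2-group with no quotient $D_8$, no direct factor $C_2\times C_2$ and no central factor $Q_8$, and also the unitriangular groups $UT_n(2)$ with $n\ge 13$.

## 1 Introduction

Fix a 2-modular system $(\mathcal K,\mathcal O,k)$, with $k$ algebraically closed and $\mathcal K$ a splitting field for the finite groups that occur. A block means a block idempotent over $\mathcal O$. A Morita equivalence of blocks is *basic* when its bimodule has an endopermutation source. Such equivalences can be composed, and they preserve defect groups and fusion systems [P1]. A block is *inertial* when it is basically Morita equivalent to a block with a normal defect group.

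Building on [EKKS], Zhang and Zhou [ZZ] showed that a 2-block is inertial if its defect groups are abelian with no direct factor of order 2. For non-abelian defect groups, Morita classifications have been obtained one family at a time. Examples are the tame blocks [Ma, EEKLS], the blocks with Suzuki defect groups [E], and the controlled blocks with 2-generated defect groups [Ga]. In general inertiality is too much to ask for, as the principal block of $GL_n(2)$ shows. One can ask instead whether the defect group can be turned into a Sylow subgroup. We show that this is possible unless the defect group contains a subgroup behaving like a Sylow 2-subgroup of $SL_2(q)$ or $PSL_2(q)$ with $q$ odd.

Call a 2-group *tame* if it is Klein four, dihedral, semidihedral or generalized quaternion. By Taussky's theorem, these are the 2-groups $T$ with $T/T'\cong C_2\times C_2$. Let $\mathcal E$ be a saturated fusion system on $S$. Its hyperfocal subgroup $\mathrm{hyp}(\mathcal E)$ is generated by the groups $[Q,t]$, where $Q\le S$ and $t\in \mathrm{Aut}_{\mathcal E}(Q)$ has odd order. For $R\unlhd S$, let $SC_{\mathcal E}(R)$ consist of the morphisms which extend in $\mathcal E$ to morphisms acting on $R$ like an element of $S$. This is a saturated subsystem on $S$ [AKO, I.5.5].

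**Definition.** A tame subgroup $T$ of a finite 2-group $P$ is *fundamental* if there are subgroups $R\unlhd S\le P$ and a saturated fusion system $\mathcal E$ on $S$ such that
$$\mathrm{hyp}(\mathcal E)=T,\qquad \mathcal E=SC_{\mathcal E}(R),\qquad T^u\le R\ \text{ for all } u\in P\setminus S .$$
The group $P$ is of *even type* if it has no fundamental subgroup.

The word "fundamental" is borrowed from Aschbacher's classical involution theorem [As]. The model is $T=P\cap Y$, where $P$ is a Sylow 2-subgroup of a group with a component $Y\cong SL_2(q)$ or $PSL_2(q)$, $q$ odd.

**Theorem 1.1.** *Let $b$ be a 2-block of a finite group with defect group $P$. Then $b$ is basically Morita equivalent to a block, with defect group $P$, of a finite group $H$ such that $O_{2'}(H)\le Z(H)$ and every component $X$ of $H$ satisfies one of the following.*

*(a) $P\cap X$ contains a fundamental subgroup of $P$.*

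*(b) $X/Z(X)$ is a simple group of Lie type in characteristic 2, the Tits group or a sporadic group, and $P\cap X$ is a Sylow 2-subgroup of $X$.*

*If all components satisfy (b), and in particular if $P$ is of even type, then $P$ is a Sylow 2-subgroup of $H$.*

Even type can be recognized without reference to fusion systems.

**Proposition 1.2.** *A finite 2-group $P$ is of even type in each of the following cases.*

*(i) $P$ has no quotient $D_8$, no direct factor $C_2\times C_2$ and no central factor $Q_8$.*

*(ii) Every element of $P\setminus\Phi(P)$ has more than $\exp(P)\log_2|P|$ conjugates.*

*(iii) $P=UT_n(2^f)$, where $f\ge2$ and $n\ge3$, or $f=1$ and $n\ge13$.*

Thus the theorem applies to defect groups of unbounded nilpotency class and derived length, and to fusion systems which are not constrained.

**Corollary 1.3.** *Let $b$ be a 2-block whose defect group $P$ is of even type and has order $2^d$.*

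*(i) $b$ is Morita equivalent to a block of a twisted group algebra of a group of order at most $2^{7d(d+1)}$ with Sylow 2-subgroup $P$.*

*(ii) If $P$ is abelian, then $b$ is inertial.*

Part (ii), with Proposition 1.2(i), recovers the theorem of [ZZ]. Part (i) is an explicit form of Donovan's conjecture for these defect groups. A proof of that conjecture in general has been announced in [O], and we do not use it. We do not classify the blocks for which case (a) of Theorem 1.1 occurs.

The proof depends on the classification of finite simple groups. Groups of Lie type in odd characteristic are treated by induction through centralizers of 2-elements, a method used in [AE1, EKS]. Nilpotent covered blocks were studied by Puig [P2], and the odd part of a regular embedding is used to handle them in [ZZ]. Proposition 2.5 below removes the components carrying such blocks altogether.

## 2 Fundamental subgroups and minimal blocks

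We use the theorems of Tate and Yoshida in the following form [DGPS, Theorems T and Y]. Let $\mathcal E$ be a saturated fusion system on a 2-group $S$.

- If $\mathrm{hyp}(\mathcal E)\le\Phi(S)$, then $\mathrm{hyp}(\mathcal E)=1$.
- If $S$ has no quotient $D_8$, then $\mathrm{hyp}(\mathcal E)=\mathrm{hyp}(N_{\mathcal E}(S))$.

*Proof of Proposition 1.2.* Suppose that $T$ is fundamental, with data $S,R,\mathcal E$, and put $m=|P:S|$. An automorphism $t\in\mathrm{Aut}_{\mathcal E}(Q)$ of odd order extends to $QR$ so as to centralize $R$. If $[Q,t]\le R$, then $[Q,t]=[Q,t,t]=1$. Hence $\mathrm{hyp}(\mathcal E/R)=TR/R$ is nontrivial. By Tate's theorem there are a homomorphism $\varphi:S\to\{\pm1\}$, trivial on $R$, and an element $y\in T$ with $\varphi(y)=-1$.

In the monomial representation of $P$ induced from $\varphi$, the element $y$ acts as $\mathrm{diag}(-1,1,\dots,1)$. So the image of $P$ is a full wreath product $C_2\wr\Sigma$, where $\Sigma$ is a transitive 2-group of degree $m$. In particular $y\notin\Phi(P)$ and $m\le\log_2|P|$.

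(i) If $m>1$, then $\Sigma$ preserves a partition into two halves, so $C_2\wr\Sigma$ maps onto $C_2\wr C_2\cong D_8$. Thus $S=P$. By Yoshida's theorem, $T=[P,A]$ for a group $A\le \mathrm{Aut}(P)$ of odd order. Since $T$ is tame and $T=[T,A]$, we have $|A|=3$ and $T\cong C_2\times C_2$ or $Q_8$. The centralizer of $A$ in $\mathrm{Aut}(T)$ has odd order, so $C_P(A)$ centralizes $T$. As $P=TC_P(A)$, the group $T$ is a factor of the excluded kind.

(ii) Since $T\unlhd S$, the element $y$ has at most $|T|/2\le\exp(P)$ conjugates in $S$. It therefore has at most $m\exp(P)$ conjugates in $P$, a contradiction.

(iii) Put $q=2^f$. An element $1+a\notin\Phi(P)$ has some entry $a_{i,i+1}\ne0$. Consider the commutators of $a$ with the matrix units $E_{j,i}$ $(j<i)$ and $E_{i+1,l}$ $(l>i+1)$. Their entries in the positions $(j,i+1)$ and $(i,l)$ show that they are linearly independent. Hence $1+a$ has at least $q^{n-2}$ conjugates.

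For $q=2$ and $n\ge13$ we have $\exp(P)\log_2|P|\le n(n-1)^2<2^{n-2}$, so (ii) applies.

Let $q\ge4$. The bound on conjugates excludes the two kinds of factors in (i). A quotient $D_8$ would give a homomorphism $P'/[P',P]\to\mathbb F_2$ whose commutator form on $P/P'=\mathbb F_q^{\,n-1}$ has rank 2. Every such form has the shape $\sum_i\mathrm{Tr}(\alpha_i(x_iy_{i+1}+y_ix_{i+1}))$, and has rank at least $2f$ if it is nonzero. So (i) applies. ∎

Let $P$ be a 2-subgroup of a finite group $XP$ in which $X$ is normal. We call a block $c$ of $X$ a *$P$-block* if $c$ is $P$-stable, $\mathrm{Br}_P(c)\neq0$, and $P\cap X$ is a defect group of $c$. Equivalently, $c$ is a block of $XP$ with defect group $P$.

Consider the pairs $(Q,e)$, where $Q\le XP$ is a 2-subgroup and $e$ is a block of $kC_X(Q)$ with $\mathrm{Br}_Q(c)e\ne0$. A maximal pair $(P,e_P)$ determines a saturated fusion system $\mathcal F$ on $P$, whose morphisms are induced by $XP$. It contains the fusion system $\mathcal F_0$ of $c$ on $P\cap X$ as an invariant subsystem [KS, §3].

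**Lemma 2.1.** *Let $b$ be a block of a finite group $G$ with defect group $P$.*

*(i) If $N\unlhd G$, then $b$ covers a $P$-block of $N$.*

*(ii) If $Q\unlhd P$, then some block of $N_G(Q)$ has defect group $P$.*

*(iii) For any $P$-block $c$ of a group $X$, we have $\mathrm{hyp}(\mathcal F)=\mathrm{hyp}(\mathcal F_0)$ and $\mathcal F=PC_{\mathcal F}(C_P(X))$.*

*Proof.* (i) The map $\mathrm{Br}_P$ does not kill the sum of the blocks covered by $b$, and it kills every nontrivial $P$-orbit sum. So some covered block $c$ is $P$-stable with $\mathrm{Br}_P(c)\ne0$. Its defect groups have order $|P\cap N|$ by [N, Theorem 9.26].

(ii) Take a block of $N_G(Q)$ which occurs in $\mathrm{Br}_Q(b)$ and is not killed by $\mathrm{Br}_P$. A defect group $P_1>P$ of this block would satisfy $\mathrm{Br}_{P_1}(b)\ne0$, which is impossible.

(iii) An element of odd order in $\mathrm{Aut}_{\mathcal F}(Q)$ is induced by some $g\in X$ of odd order. Then $g$ induces an $\mathcal F_0$-automorphism of $Q\cap X$, and $[Q,g]=[Q\cap X,g]$. The second equality holds because $C_P(X)\unlhd XP$ and $C_X(QC_P(X))=C_X(Q)$ for all $Q\le P$. ∎

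We say that the pair $(X,P)$ is *odd* if $P$ has a fundamental subgroup $T\le X$ whose data can be chosen with $C_P(X)\le R$. By Lemma 2.1(iii), this holds whenever $X$ has a $P$-block with tame hyperfocal subgroup.

**Lemma 2.2.** *Let $Y_1,\dots,Y_m$ be distinct, pairwise commuting subgroups of $X$ which are permuted by $P$. Let $d$ be a $P$-block of $Y_1\cdots Y_m$, let $d_i$ be the block of $Y_i$ covered by $d$, and put $P_i=N_P(Y_i)$. Then $d_i$ is a $P_i$-block. If $(Y_i,P_i)$ is odd, then $(X,P)$ is odd, with the same fundamental subgroup.*

*Proof.* The block $d_i$ is unique, hence $P_i$-stable. Since $d=dd_i$, we have $\mathrm{Br}_{P_i}(d_i)\ne0$. Moreover $P_i\cap Y_i=P\cap Y_i$ is a defect group of $d_i$.

Let $T,S,R,\mathcal E$ show that $(Y_i,P_i)$ is odd. For $u\in P\setminus P_i$, the group $T^u$ lies in some $Y_j\ne Y_i$, so $T^u\le C_P(Y_i)\le R$. Also $C_P(X)\le C_P(Y_i)\le R$. ∎

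**Lemma 2.3.** *Let $c$ be a non-nilpotent $P$-block of $X$. Put $D=P\cap X$ and $Z=O_2(Z(X))$. If $D/Z$ is tame or has order at most 8, then $(X,P)$ is odd.*

*Proof.* Put $T=\mathrm{hyp}(\mathcal F_0)$. Then $\bar T=TZ/Z=\mathrm{hyp}(\mathcal F_0/Z)$ is nontrivial, hence non-cyclic. Non-cyclic subgroups of tame groups are tame, and every saturated fusion system on $C_4\times C_2$ is nilpotent. So either $\bar T$ is tame, or $\bar T=D/Z\cong C_2^3$.

Suppose that $\bar T$ is tame. The saturated fusion system $O^2(\mathcal F_0)$ on $T$ has focal subgroup $T$. Its transfer map $T\to T/T'$ kills the focal subgroup, and raises elements central in the fusion system to an odd power [DGPS, §2]. Hence $T\cap Z\le T'$. Thus $T/T'\cong C_2\times C_2$, and $T$ is tame.

Suppose that $V=D/Z\cong C_2^3$ equals $\bar T$. Then $\mathrm{Aut}_{\mathcal F_0}(D)$ induces a group of order 7 or 21 on $V$. The normalizer of this group in $GL_3(2)$ has odd order, so $P$ centralizes $V$. Elements of odd order in $\mathrm{Aut}_{\mathcal F}(D)$ centralize $Z$, so the kernel of the action on $V$ is a 2-group. It therefore equals $\mathrm{Aut}_P(D)$.

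By the extension axiom, there is $t\in\mathrm{Aut}_{\mathcal F}(P)$ of order 7 acting nontrivially on $V$. It is induced by an element of $X$. Put $U=[P,t]\le D$. The group $U'\le Z$ is a quotient of $\Lambda^2V$ on which $t$ acts trivially, so $U'=1$. Then $U\cap Z\le C_U(t)=1$ and $[U,P]\le U\cap Z=1$. Hence $P=U\times C_P(t)$, with $U\cong C_2^3$ and $C_P(X)\le C_P(t)$. Write $P=T_1\times R$, where $T_1\le U$ has order 4 and $C_P(t)\le R$. The fusion system of $A_4\times R$ shows that $(X,P)$ is odd. ∎

For a finite group $H$, let $\kappa(H)$ be the product of the orders of its non-abelian composition factors. This number does not increase on passing to subgroups or quotients. Call a block $b$ of $H$ *minimal* if the pair
$$\bigl(\kappa(H),\ |H:O_{2'}(Z(H))|\bigr)$$
is lexicographically least among all blocks basically Morita equivalent to $b$.

We use two standard reductions; compare the reduced blocks of [AE2, Proposition 6.1]. Suppose that $b$ covers a block $c$ of $N\unlhd H$.

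- **Fong–Reynolds.** The block $b$ is basically Morita equivalent to a block, covering $c$, of the stabilizer of $c$.
- **Külshammer–Puig** [KP, PZ]. Suppose that $c$ is $H$-stable and nilpotent with defect group $D$. Then $b$ is basically Morita equivalent to a block of a central extension, by a group of odd order, of a group $L$ with $D\unlhd L$ and $L/D\cong H/N$.

**Lemma 2.4.** *Let $b$ be a minimal block of $H$. Then every block of a normal subgroup covered by $b$ is $H$-stable, $O_{2'}(H)\le Z(H)$, and no block of a component lying under $b$ is nilpotent.*

*Proof.* Stability follows from the first reduction. Put $Z=O_{2'}(Z(H))$, and suppose that $b$ covers a nilpotent block of $N\unlhd H$ with defect group $D$. We may replace $N$ by $NZ$. The second reduction and minimality give $|H:Z|\le|D|\,|H:N|$, so $N=D\times Z$. Apply this to $O_{2'}(H)$, and to the product of the components whose blocks are nilpotent. ∎

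The next result extends this to blocks which become nilpotent only outside $H$.

**Proposition 2.5.** *Let $b$ be a minimal block of $H$, covering a block $c$ of $N\unlhd H$. Let $M$ be a finite group with $N\unlhd M$ and $M/N$ abelian of odd order. Assume that the action of $H$ on $N$ extends to an action on $M$ in which $N$ acts by conjugation. If all blocks of $M$ covering $c$ are nilpotent, then $N$ is solvable.*

*Proof.* Put
$$H_1=(M\rtimes H)/\{(x^{-1},x):x\in N\}.$$
Then $H_1=MH$, with $M\unlhd H_1$ and $M\cap H=N$. Identify the coset space $H_1/H$ with $\Delta=M/N$. The group $M$ acts on it by translations, and $H$ acts by automorphisms.

Let $\mu$ be the group of $|\Delta|$-th roots of unity in $\mathcal O$. Let $A$ be the group of functions $\Delta\to\mu$ of the form $\delta\mapsto\zeta\chi(\delta)$, where $\zeta\in\mu$ and $\chi\in\mathrm{Hom}(\Delta,\mu)$. This is an abelian group of odd order on which $H_1$ acts. Put $\hat H=A\rtimes H_1$.

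Evaluation at $1\in\Delta$ is a linear character $\lambda$ of $A$, with idempotent $e_\lambda$. Since $A$ separates the points of $\Delta$, the stabilizer of $\lambda$ in $\hat H$ is $A\rtimes H$. Moreover $\mathcal O[A\rtimes H]e_\lambda\cong\mathcal OH$ as interior $H$-algebras. So the Fong–Reynolds correspondent $\hat b$ of $e_\lambda b$ in $\hat H$ is basically Morita equivalent to $b$.

The constant functions form a central subgroup $\mu$ of $\hat H$, and we have $[A,M]\le\mu$ and $[A,N]=1$. Hence $N$ and $\mu\times M$ are normal in $\hat H$. Since $\hat b$ covers $c$, it covers a nilpotent block of $\mu\times M$. Applying the two reductions, we find that $b$ is basically Morita equivalent to a block of a group $H_2$ with
$$\kappa(H_2)\le\kappa\bigl(\hat H/(\mu\times M)\bigr)=\kappa(H/N).$$
Minimality gives $\kappa(N)=1$. ∎

## 3 Proof of Theorem 1.1

In this section, algebraic groups are defined in odd characteristic and $F$ is a Frobenius endomorphism. Every 2-block of a finite reductive group is labelled by a semisimple element $s$ of odd order in the dual group [CE, Theorem 9.12]. We need the following known results.

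**Theorem 3.1.**

*(i) [BDR, Theorem 7.7] Let $\mathbf M$ be connected reductive and let $d$ be a block of $\mathbf M^F$ with label $s$. Let $\mathbf L$ be dual to an $F$-stable Levi subgroup containing $C_{\mathbf M^*}(s)$. Then $d$ has a defect group and a fusion system in common with a block of $\mathbf L^F$ with label $s$.*

*(ii) [EKKS, Lemma 5.2] Let $\mathbf M$ be simple and simply connected. Let $d$ be a 2-block of $\mathbf M^F$ with abelian defect groups and quasi-isolated label $s$. Then either $\mathbf M$ has type $A$ and $C^\circ_{\mathbf M^*}(s)$ is a torus, or $\mathbf M$ has type $G_2$, $F_4$, $E_6$ or $E_8$ and $d$ has defect zero.*

*(iii) [AE1] Nilpotent 2-blocks of quasi-simple groups have abelian defect groups.*

**Proposition 3.2.** *Let $X$ be quasi-simple and let $c$ be a non-nilpotent $P$-block of $X$. Then one of the following holds.*

*(a) $(X,P)$ is odd.*

*(b) $X/Z(X)$ is of Lie type in characteristic 2, the Tits group or sporadic, and $c$ has maximal defect.*

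*(c) $X$ is a central quotient of $\mathbf X^F$, where $\mathbf X$ is simply connected of type $A_n$ $(n\ge2)$ or $E_6$, and the block of $\mathbf X^F$ dominating $c$ has abelian defect groups.*

This will follow from Lemmas 3.3–3.6.

**Lemma 3.3.** *Let $\mathbf C$ be connected reductive, let $\mathbf C_{\rm sc}\to[\mathbf C,\mathbf C]$ be the simply connected covering, and let $d$ be a block of $\mathbf C^F$. Assume that a block of $\mathbf C_{\rm sc}^F$ lying under $d$ has abelian defect groups. Then $d$ has abelian defect groups. If $Z(\mathbf C)$ is connected and $[\mathbf C,\mathbf C]$ is simply connected, then $d$ is also nilpotent.*

*Proof.* Assume first that the two extra conditions hold. The centralizer of the label $s$ of $d$ is then connected. Let $\mathbf L$ be dual to the smallest Levi subgroup containing it, so that $s$ is isolated in $\mathbf L^*$. Put $L=\mathbf L^F$. Let $d_L$ be the block of $L$ given by Theorem 3.1(i), with common defect group $D$.

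The group $Y=[\mathbf L,\mathbf L]^F$ is a direct product of finite groups of simply connected type. The blocks of its factors covered by $d_L$ have isolated labels. Their defect groups are abelian, because $D\cap[\mathbf C,\mathbf C]^F$ is abelian. The connected centralizer of an isolated element is not a torus. So by Theorem 3.1(ii), we have $D\cap Y=1$ and $Z([\mathbf L,\mathbf L])$ has odd order.

Consequently $O_2(Z(L))\times Y$ has odd index in $L$, and $D=O_2(Z(L))$. Thus $d_L$, and hence $d$, is nilpotent with abelian defect group.

In general, take a regular embedding $\mathbf C\to\tilde{\mathbf C}$. By [GM, Proposition 1.7.13] there is an $F$-equivariant surjection $\mathbf M\to\tilde{\mathbf C}$ whose kernel is a central torus, where $\mathbf M$ satisfies the two extra conditions. It is surjective on fixed points, and $[\mathbf M,\mathbf M]=\mathbf C_{\rm sc}$. Choose a block of $\tilde{\mathbf C}^F$ covering $d$, and apply the first case to the block of $\mathbf M^F$ dominating it. A defect group of $d$ is then a section of an abelian group. ∎

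**Lemma 3.4.** *Let $\mathbf X$ be simple and simply connected. Put $\hat X=\mathbf X^F$ and $X=\hat X/Z_0$, where $Z_0\le Z(\hat X)$. Let $c$ be a $P$-block of $X$, and let $\hat c$ be the block of $\hat X$ dominating it. If $\hat c$ has non-abelian defect groups, then $(X,P)$ is odd.*

*Proof.* We use induction on $\dim\mathbf X$, for all $P$ at once. If $\hat X=SL_2(3)$, then Lemma 2.3 applies. Otherwise $\hat X$ is quasi-simple, and $c$ is not nilpotent by Theorem 3.1(iii). The action of $P$ lifts to $\hat X$, and each element of $P$ acts through a bijective endomorphism of $\mathbf X$ commuting with $F$ [GLS, §2.5].

Put $Z=O_2(Z(\hat X))$. Let $D$ be the Sylow 2-subgroup of the preimage of $P\cap X$. It is a $P$-invariant defect group of $\hat c$. Assume that $(X,P)$ is not odd.

*Step 1. If $x\in D\setminus Z$ and $[x,P]\le Z$, then $C_D(x)$ is abelian.*

By Steinberg's theorem, $\mathbf C=C_{\mathbf X}(x)$ is connected reductive, and it is a proper subgroup. The image $Q$ of $\langle x\rangle Z$ in $X$ is normal in $P$, and $\mathbf C^F/Z_0$ is normal in $N_{XP}(Q)$. By Lemma 2.1, the group $\mathbf C^F/Z_0$ has a $P$-block $d$. The block of $\mathbf C^F$ dominating $d$ has defect group $C_D(x)$.

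Write $\mathbf C_{\rm sc}^F=\hat Y_1\times\dots\times\hat Y_m$, with one factor for each $F$-orbit of simple components. Let $Y_i$ be the image of $\hat Y_i$ in $X$. The endomorphisms representing $P$ preserve $\mathbf C$, so $P$ permutes the $Y_i$. Choose a $P$-block of $Y_1\cdots Y_m$ covered by $d$.

In the notation of Lemma 2.2, each $d_i$ is a $P_i$-block and no pair $(Y_i,P_i)$ is odd. By induction, the block of $\hat Y_i$ dominating $d_i$ has abelian defect groups. Lemma 3.3 now shows that $C_D(x)$ is abelian.

*Step 2. We have $Z(D)=Z$, and $D$ has an abelian subgroup $A$ of index at most $|\Omega_1(Z)|$.*

If $Z(D)>Z$, then $P$ fixes a nontrivial element of $Z(D)/Z$, and Step 1 makes $D$ abelian. So $Z(D)=Z$. Choose an involution $xZ\in D/Z$ fixed by $P$. The map $y\mapsto[x,y]$ is a homomorphism $D\to\Omega_1(Z)$. Its kernel $A=C_D(x)$ is abelian by Step 1.

*Step 3. $Z$ is not cyclic.*

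Suppose that it is. Then $|D:A|=2$. For $w\in D\setminus A$ we have $C_A(w)=Z(D)=Z$. Hence $w^2\in Z$, and $aa^w\in Z$ for all $a\in A$.

The map $a\mapsto[a,w]$ induces a $w$-equivariant isomorphism $A/Z\cong D'$, and $w$ inverts both groups. So the involutions of $D'$ lie in $Z$, which forces $D'$ to be cyclic. Thus $D/Z$ is dihedral or Klein four. By Lemma 2.3, $(X,P)$ is odd, a contradiction.

*Step 4. The case of a non-cyclic centre.*

Now $\mathbf X$ is split of type $D_n$ with $n$ even, and $Z=Z(\mathbf X)\cong C_2\times C_2$. The label of $\hat c$ has odd order, so its centralizer is connected and is a Levi subgroup. Let $\mathbf L$ be a dual Levi subgroup and put $L=\mathbf L^F$. The principal block is the only unipotent 2-block of $L$ [CE, Theorem 21.14]. By Theorem 3.1(i), we may therefore assume that $D$ is a Sylow 2-subgroup of $L$ and that $\mathcal F_0=\mathcal F_D(L)/Z_0$.

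Write $[\mathbf L,\mathbf L]^F=L_1\times\dots\times L_r$, where the $L_i$ are special linear, special unitary or spin groups, and put $T_i=D\cap L_i$. Then
$$\mathrm{hyp}(\mathcal F_D(L))=D\cap O^2(L)=T_1\times\dots\times T_r .$$
Each $T_i$ is normal in $D$ and so meets $Z(D)=Z$ nontrivially. Thus $|Z(L_i)|$ is even, and $L_i$ is not of type $A_2$.

A factor of rank at least 3 contains some $Sp_4(q)$, and hence contains $Q_8\wr C_2$. The abelian subgroups of that group have index at least 8, contrary to Step 2. So each $L_i$ is some $SL_2(q_i)$, and each $T_i$ is generalized quaternion with $Z(T_i)\le Z$. Hence $r\le2$, and $r\ge1$ since $D$ is not abelian.

Let $\bar T_i$ be the image of $T_i$ in $X$; it is tame. If $r=1$, then $\mathrm{hyp}(\mathcal F_0)=\bar T_1$ and $(X,P)$ is odd. So $r=2$, and $Z=Z(T_1)\times Z(T_2)$.

The elements of order 4 in $T_i$ are conjugate in $L_i$ and generate $T_i$. Let $U\le T_1\times T_2$ be strongly closed and not central. After renumbering, $U$ contains an element $(a_1,a_2)$ with $a_1$ of order 4. It then contains $(a_1^{-1}a,1)$ for every $a\in T_1$ of order 4. So it contains an element of order 4 of $T_1$, and hence all of $T_1$. It follows that $\bar T_1$ and $\bar T_2$ are the minimal strongly $\mathcal F_0$-closed subgroups of $\mathrm{hyp}(\mathcal F_0)$ not contained in $Z(X)$. In particular $P$ permutes them.

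Put $S=N_P(\bar T_1)$ and $R=\bar T_2C_P(X)\unlhd S$. Since $S\ge P\cap X$, the block $c$ is an $S$-block. Let $\mathcal F_S$ be the corresponding fusion system on $S$, and put $\mathcal E=SC_{\mathcal F_S}(R)$. We claim that $\mathrm{hyp}(\mathcal E)=\bar T_1$.

The automorphisms induced by $L_1$ on subgroups of $\bar T_1$ extend in $\mathcal F_S$ so as to centralize $R$. So $\bar T_1\le\mathrm{hyp}(\mathcal E)$. Conversely, as in Lemma 2.1(iii), $\mathrm{hyp}(\mathcal E)$ is generated by images of groups $[Q,y]$, where $T_2\le Q\le D$ and $y\in N_L(Q)$ has odd order and centralizes $T_2$. For these,
$$[Q,y]\le C_{T_1\times T_2}(T_2)=T_1\times Z(T_2),$$
and therefore $[Q,y]=[Q,y,y]\le T_1$. This proves the claim.

Finally, $\bar T_1^{\,u}=\bar T_2\le R$ for $u\in P\setminus S$. So $(X,P)$ is odd, a contradiction. ∎

**Lemma 3.5.** *Let $X$ be quasi-simple with $X/Z(X)\cong A_n$, $n\ge8$. If $X$ has a $P$-block with non-central defect group, then $(X,P)$ is odd.*

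*Proof.* The image $\bar D$ of $P\cap X$ in $A_n$ is the intersection of $A_n$ with a Sylow 2-subgroup of some $S_{2w}$, and here $w\ge2$. For a set $\Delta$ of four points, let $V(\Delta)$ be the normal four-subgroup of $\mathrm{Alt}(\Delta)$. Let $\Delta_1,\dots,\Delta_m$ be the sets with $V(\Delta_i)\le\bar D$. Then $m\geq 1$.

The group $\bar D$ preserves a partition of the $2w$ points into pairs, and each $\Delta_i$ is a union of two pairs. If two of these sets met, their four-subgroups would induce $S_3$ on three pairs. So the $\Delta_i$ are disjoint. They are permuted by $P$, which acts on $A_n$ through $S_n$.

Let $Y_i$ be $O^2$ of the preimage of $\mathrm{Alt}(\Delta_i)$ in $X$. Then $Y_i\cong A_4$ or $SL_2(3)$. These groups commute, since $|Z(X)|\le2$ and they have no quotient of order 2. The group $P$ contains a Sylow 2-subgroup of $Y_1\cdots Y_m$, so the principal block of this product is a $P$-block. Now apply Lemmas 2.3 and 2.2. ∎

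**Lemma 3.6.** *Proposition 3.2 holds if $X/Z(X)$ is sporadic or the Tits group. It also holds if $X/Z(X)$ is $PSU_4(3)$, $\Omega_7(3)$ or $G_2(3)$ and 3 divides $|Z(X)|$.*

*Proof.* Put $D=P\cap X$, and suppose first that $c$ does not have maximal defect. The blocks of $X$ correspond to those of $X/O_2(X)$. They are listed in [La] for the simple sporadic groups. For the remaining groups their defects can be read off from [At]. The outcome is that $D/O_2(X)$ has order at most 8 or is semidihedral of order 16, except for one block of $Ly$ with $|D|=2^7$. Lemma 2.3 deals with all but the exception.

In the exceptional case, take an involution $x\in D\cap Z(P)$. By Lemma 2.1, the group $C_X(x)\cong2.A_{11}$ has a $P$-block, whose defect group is $D$. By Lemmas 3.5 and 2.2, $(X,P)$ is odd.

Suppose that $c$ has maximal defect. For the sporadic groups and the Tits group, (b) holds. In the other cases, the principal block of $X/O_3(X)$ is a $P$-block to which Lemma 3.4 applies. Passing to this quotient changes neither $P\cap X$ nor $C_P(X)$, so $(X,P)$ is odd. ∎

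*Proof of Proposition 3.2.* Lemmas 2.3 and 3.5 cover the alternating groups and the Ree groups ${}^2G_2(q)$. For groups of Lie type in characteristic 2, every block has maximal or central defect [CE, Theorem 6.18], so (b) holds.

By Lemma 3.6 and the list of Schur multipliers [GLS, §6.1], we are left with the groups $X=\hat X/Z_0$ of Lemma 3.4. If (a) fails, then $\hat c$ has abelian defect groups. Let $\tilde X$ be the group of fixed points of a regular embedding of $\mathbf X$. By Lemma 3.3, the blocks of $\tilde X$ covering $\hat c$ are nilpotent.

Unless $\mathbf X$ has type $A_n$ $(n\ge2)$ or $E_6$, the index of $\hat XZ(\tilde X)$ in $\tilde X$ is a power of 2. Then $\hat c$ is nilpotent by [KP, Proposition 6.5], and so is $c$. Hence (c) holds. ∎

**3.7. Proof of Theorem 1.1.** We may assume that $b$ is a minimal block of $H$. By Lemma 2.4, $Z=O_{2'}(H)$ is central. Let $X$ be a component of $H$, and let $c$ be its block lying under $b$. By Lemmas 2.1, 2.2 and 2.4, $c$ is a non-nilpotent $N_P(X)$-block. Apply Proposition 3.2. Its cases (a) and (b) give the corresponding cases of the theorem, by Lemma 2.2.

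Suppose that case (c) holds. Choose the regular embedding so that the field and graph automorphisms extend to it. Then $\mathrm{Aut}(\hat X)$ acts on $\tilde X$, with the inner and diagonal automorphisms acting by conjugation (see [GLS, Theorem 2.5.1]). Let $K/\hat X$ be the Hall $2'$-subgroup of the abelian group $\tilde X/\hat X$. By Lemma 3.3 and [KP, Proposition 6.5], a block of $K$ is nilpotent whenever it covers a block of $\hat X$ with abelian defect groups.

Let $N$ be the product of the $m$ conjugates of $X$. Then $N=\hat X^m/Z_1$, where $Z_1\le Z(\hat X^m)\le Z(K^m)$. The action of $H$ on $N$ lifts to $\hat X^m$, where it preserves $Z_1$. This gives a homomorphism $H\to\mathrm{Aut}(\hat X)\wr S_m$, and so an action of $H$ on $M=K^m/Z_1$.

Every block of $M$ covering the block of $N$ under $b$ is dominated by a tensor product of nilpotent blocks of $K$, and so is nilpotent. By Proposition 2.5, $N$ is solvable, which is absurd. So case (c) does not occur.

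Assume now that all components satisfy (b). Then $D=P\cap F^*(H)$ is a Sylow 2-subgroup of $F^*(H)$. Let $g\in C_H(D)$ have odd order. It normalizes each component $X$, since $D\cap X\not\le Z(X)$.

No nontrivial automorphism of odd order of $X/Z(X)$ centralizes a Sylow 2-subgroup. This is [GLS, Corollary 3.1.4] for the groups of Lie type, and follows from [At] for the others. So $g$ centralizes $F^*(H)$, and therefore $g\in Z$. Thus $C_H(D)$ is the direct product of $Z$ and a 2-group.

The block idempotents of $N_H(D)$ are supported on the 2-regular elements of $C_H(D)$, so they lie in $\mathcal OZ$. Hence all blocks of $N_H(D)$ have maximal defect. One of them has defect group $P$, by Lemma 2.1(ii). Since $N_H(D)$ contains a Sylow 2-subgroup of $H$, the group $P$ is a Sylow 2-subgroup of $H$. ∎

**3.8. Proof of Corollary 1.3.** Let $H$ be as in Theorem 1.1, and put $\bar H=H/O_{2'}(H)$.

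(i) Since $O_{2'}(H)$ is central, every block algebra of $H$ is a block algebra of a twisted group algebra of $\bar H$. The order formulas give $|S|\le|S|_2^{\,7}$ for each simple group $S$ in Theorem 1.1(b). So $N=F^*(\bar H)$ has order at most $2^{7d}$.

Each component is generated by two elements, and its simple quotient has order divisible by 4. Hence $N$ is generated by at most $d$ elements. Therefore
$$|\bar H|\le|Z(N)|\,|\mathrm{Aut}(N)|\le|N|^{d+1}\le2^{7d(d+1)} .$$

(ii) A component $X$ of $H$ has abelian Sylow 2-subgroups, so it is $SL_2(2^n)$ with $n\geq 2$, or $J_1$. The group $P$ centralizes $P\cap X$, so it induces inner automorphisms on $X$, and $P=(P\cap X)\times C_P(X)$. Then $P=T\times R$ with $T\cong C_2\times C_2$, and the fusion system of $A_4\times R$ makes $T$ fundamental. So $H$ has no components. Hence $P$ centralizes $F^*(H)=O_2(H)\times O_{2'}(H)$, which gives $P=O_2(H)$. Thus $b$ is inertial. ∎
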